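\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bs}{\mathfrak{B}}
\newcommand{\Bh}{\dot{\mathfrak{B}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Weak--strong uniqueness for the non-resistive MHD equations in the endpoint Serrin class and in homogeneous Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
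\maketitle

\begin{abstract}
We prove that a Leray--Hopf solution $(u,B)$ of the viscous, non-resistive MHD equations on $\R^d$ which lies in $L^2(0,T;L^\infty)$ is the only Leray--Hopf solution with its initial data, provided that $u_0\in\Bs^{-1}_{\infty,1}+L^m$ for some $m>2$. The magnetic field need not be continuous, the velocity need not be Lipschitz, and for $d=2$ only $B$ has to be in $L^2(0,T;L^\infty)$. Consequently, for finite-energy data in $\Bh^{d/p-1}_{p,1}\times\Bh^{d/p}_{p,1}$ with $1\le p<\infty$, the local solution is unique among all Leray--Hopf solutions. For such data this strengthens the uniqueness results of \cite{LTY,YLY,G}, which hold in the class where the solution is constructed.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the viscous MHD system with zero resistivity on $\R^d$, $d\ge2$:
\begin{equation}\label{mhd}\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=B\cdot\nabla B,\\
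\partial_tB+u\cdot\nabla B=B\cdot\nabla u,\\
\dv u=\dv B=0,\qquad (u,B)|_{t=0}=(u_0,B_0).
\end{cases}\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $P$ the total pressure.

The local theory of \eqref{mhd} was developed in Sobolev spaces by Fefferman et al.\ \cite{F,F1}, and in nonhomogeneous Besov spaces by Chemin et al.\ \cite{C} and Wan \cite{W}. Li, Tan and Yin \cite{LTY} treated data in $\Bh^{d/p-1}_{p,1}\times\Bh^{d/p}_{p,1}$. For $1\le p\le2d$ they constructed a local solution in
\[
E^p_T=\Big(C([0,T];\Bh^{d/p-1}_{p,1})\cap L^1_T(\Bh^{d/p+1}_{p,1})\Big)^d\times\Big(C([0,T];\Bh^{d/p}_{p,1})\Big)^d
\]
and proved that it is unique in this space. Ye, Luo and Yin \cite{YLY} extended the existence to all $p<\infty$ and proved continuous dependence for $p\le 2d$. Recently Guo \cite{G} obtained uniqueness and continuous dependence in $E^p_T$ for $2d\le p<\infty$. Norm inflation occurs when the summation index exceeds one \cite{CNY} and when $p=\infty$ \cite{BGG}, so the range of indices is now settled.

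These uniqueness theorems, like those of Constantin \cite{Co} in H\"older classes, compare two regular solutions. For the Navier--Stokes equations much more is true: by the theorem of Prodi and Serrin \cite{P,S}, an integrability condition on one solution gives uniqueness among all Leray--Hopf solutions. If their argument is applied to two solutions $(u,B)$, $(v,H)$ of \eqref{mhd}, it produces the terms
\[
\int\big((v-u)\cdot\nabla B\big)\cdot(H-B)\dd x\qquad\text{and}\qquad\int\big((H-B)\cdot\nabla u\big)\cdot(H-B)\dd x .
\]
Without resistivity no derivative can be moved onto $H-B$. One therefore needs conditions such as $\nabla u\in L^1_T(L^\infty)$ and, for $d\ge3$, $\nabla B\in L^2_T(L^d)$. The latter is not available in $E^p_T$ when $p>d$. As far as we know, it has remained open whether these solutions are unique in the energy class, and whether \eqref{mhd} admits a uniqueness criterion free of derivatives. We answer both questions.

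With $\PP$ the Leray projector, we write \eqref{mhd} as
\begin{equation}\label{mhd2}
\partial_tu-\Delta u=\PP\dv(B\otimes B-u\otimes u),\qquad \partial_tB+\dv(B\otimes u-u\otimes B)=0.
\end{equation}

\begin{defi}
Let $u_0,B_0\in L^2$ be divergence free. A Leray--Hopf solution on $[0,T]$ is a pair of divergence-free fields $u,B$, weakly continuous from $[0,T]$ to $L^2$, with $\nabla u\in L^2_T(L^2)$ and initial value $(u_0,B_0)$, which solves \eqref{mhd2} in the sense of distributions and satisfies, for all $t\in[0,T]$,
\begin{equation}\label{EI}
\|u(t)\|_2^2+\|B(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\dd t'\le\|u_0\|_2^2+\|B_0\|_2^2 .
\end{equation}
\end{defi}

Our main results are the following two theorems.

\begin{theo}\label{th1}
Let $d\ge2$, let $u_0,B_0\in L^2$ be divergence free, and assume that
\begin{equation}\label{data}
u_0\in\Bs^{-1}_{\infty,1}+L^m\quad\text{for some }m\in(2,\infty).
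\end{equation}
Let $(u,B)$ be a Leray--Hopf solution on $[0,T]$ such that
\begin{equation}\label{serrin}
B\in L^2_T(L^\infty)\qquad\text{and, if }d\ge3,\qquad u\in L^2_T(L^\infty).
\end{equation}
Then every Leray--Hopf solution on $[0,T]$ with the same data coincides with $(u,B)$.
\end{theo}

\begin{theo}\label{th2}
Let $d\ge2$, and let $u_0\in\Bh^{d/p-1}_{p,1}\cap L^2$ and $B_0\in\Bh^{d/p}_{p,1}\cap L^2$ be divergence free.

\smallskip
(a) Local existence: if $1\le p<\infty$, then for some $T>0$ the system \eqref{mhd} has a Leray--Hopf solution which belongs to $E^p_T$.

\smallskip
(b) Uniqueness: if $1\le p\le\infty$, a Leray--Hopf solution which belongs to $E^p_T$ is the only Leray--Hopf solution on $[0,T]$ with these data.
\end{theo}

\begin{rema}
The solution in (a) is that of \cite{LTY,YLY}; we only check that it has finite energy. The new assertion is (b), in which the second solution has no regularity beyond \eqref{EI}. Together they show that, for $p<\infty$, every Leray--Hopf solution with such data belongs to $E^p_T$ for a short time.
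\end{rema}

\begin{rema}
The norm of $L^2_T(L^\infty)$ is invariant under the scaling of \eqref{mhd}, and it is the endpoint of the Prodi--Serrin scale. Thus this endpoint criterion does not depend on magnetic diffusion. Condition \eqref{data} holds as soon as $u_0\in H^s$ for some $s>0$.
\end{rema}

\begin{rema}
We do not know whether \eqref{data} can be removed. It is used only to approximate $e^{t\Delta}u_0$ by Lipschitz fields, in Step 1 below. Also, our theorems concern finite-energy data. For data of infinite energy they add nothing to \cite{LTY,G}.
\end{rema}

Comparing two solutions along their flows is a familiar idea \cite{DM,Co,G}. The difficulty here is that neither flow is Lipschitz, so that neither can be used as a change of variables. We let the flow of the weak solution carry the stress of the other solution, and we build a test function from this transported stress. We change variables only in a stationary Stokes problem, using a Lipschitz extension of the relative flow from a large set of particles.

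Several tools come from earlier work. We balance Lipschitz bounds of size $K$ against errors of size $e^{-K}$ as Yudovich does \cite{Y}, and we split the data by height as in \cite{Ca}. Lemma \ref{lem:K} is a form of Bourgain's $K$-closedness argument \cite{Bo}. The two-point estimates for rough flows are modelled on Crippa and De Lellis \cite{CD}. The bound of a transported density by the displacement goes back to Loeper \cite{Lo}, and the subtraction of a stationary Stokes field is in the spirit of the effective velocity of \cite{Ha}.

Section 2 collects the linear estimates and the facts about flows that we need. Section 3 contains the proofs of Theorems \ref{th1} and \ref{th2}.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_k$ for the norm of $L^k(\R^d)$ and $\langle\cdot,\cdot\rangle$ for the spatial pairing. We use $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv f)_i=\sum_j\partial_jf_{ij}$. The Hardy--Littlewood maximal operator is $M$, and $M\nabla f$ means $M(|\nabla f|)$. Compositions and inverses are taken in the space variable at fixed time. Constants $c$ depend only on $d$, $m$ and fixed indices. Constants $C$ may also depend on the solutions, but never on the parameters $K$ and $\lambda$ of Section 3.

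\section{Littlewood--Paley analysis and linear estimates}

Let $\dot\Delta_j$ and $\dot S_j$ be the usual dyadic blocks and low-frequency cut-offs \cite{BCD}. We set
\[
\|f\|_{\Bh^s_{p,r}}=\big\|(2^{js}\|\dot\Delta_jf\|_p)_{j\in\mathbb Z}\big\|_{\ell^r},\qquad
\|f\|_{\Bs^{-1}_{\infty,1}}=\|\dot S_0f\|_\infty+\sum_{j\ge0}2^{-j}\|\dot\Delta_jf\|_\infty,
\]
and $\cC^s=\Bh^s_{\infty,\infty}$. For $p<\infty$, the space $\Bh^{d/p}_{p,1}$ is realized as a subalgebra of $L^\infty$. For $s>0$ one has $\|fg\|_{\cC^s}\le c(\|f\|_\infty\|g\|_{\cC^s}+\|g\|_\infty\|f\|_{\cC^s})$. For a matrix field $f$, define
\[
\cS f(t)=\int_0^te^{(t-t')\Delta}\PP\dv f(t')\dd t',\qquad \cQ f=(-\Delta)^{-1}\PP\dv f,\qquad \Pi f=\Delta^{-1}\dv\dv f .
\]
Every Leray--Hopf solution satisfies $u=e^{t\Delta}u_0+\cS(B\otimes B-u\otimes u)$.

The following facts are standard \cite{BCD,LR,St}. The kernel $O$ of $e^{t\Delta}\PP$ obeys $|\partial_t^i\nabla^nO|\le c(|x|+\sqrt t)^{-d-n-2i}$. For $n\ge1$ and $1\le k\le k'\le\infty$,
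\begin{equation}\label{oseen}
\|\nabla^ne^{t\Delta}\PP f\|_{k'}\le c\,t^{-\frac n2-\frac d2(\frac1k-\frac1{k'})}\|f\|_k,\qquad
\|\dot\Delta_je^{t\Delta}\PP f\|_k\le c\,e^{-4^jt/c}\|\dot\Delta_jf\|_k .
\end{equation}
The heat equation has maximal regularity in $L^2_T(L^k)$ for $1<k<\infty$; in particular $\nabla\cS$ is bounded on these spaces. The operators $\nabla\cQ$ and $\Pi$ are Calder\'on--Zygmund operators on $\R^d$. The kernel $\mathbf 1_{t>0}\nabla^2O$ of $\nabla\cS$ satisfies H\"ormander's condition for the parabolic metric. Hence these three operators and their adjoints are of weak type $(1,1)$, the last one in space-time.

Let $\cE$ be the space of divergence-free $R\in C([0,T];L^2)\cap L^2_T(H^1)$ such that $\partial_tR-\Delta R=f_1+\PP\dv f_2$ for some $f_1\in L^1_T(L^2)$ and $f_2\in L^2_T(L^2)$. Its norm is
\[
\|R\|_\cE=\|R(0)\|_2+\inf\big(\|f_1\|_{L^1_T(L^2)}+\|f_2\|_{L^2_T(L^2)}\big).
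\]
The energy identity for the heat equation gives
\begin{equation}\label{energy}
\|R\|_{L^\infty_T(L^2)}+\|\nabla R\|_{L^2_T(L^2)}\le c\|R\|_\cE,\qquad \|\cS f\|_\cE\le\|f\|_{L^2_T(L^2)} .
\end{equation}

\begin{lemm}\label{lem:smooth}
Let $s\ge0$ and $f\in L^1_T(L^\infty)$. If $t^{1+s/2}\|f(t)\|_{\cC^s}$ is bounded on $(0,T)$, then so is $t^{1+s/2}\|\cS f(t)\|_{\cC^{s+1}}$.
\end{lemm}

\begin{proof}
Split the time integral at $t/2$ and use \eqref{oseen}:
\[
\|\dot\Delta_j\cS f(t)\|_\infty\le C2^je^{-4^jt/c}+C2^{-j(s+1)}t^{-1-s/2}\le C2^{-j(s+1)}t^{-1-s/2}.\qedhere
\]
\end{proof}

\begin{lemm}\label{lem:2d}
Let $d=2$. If $(u,B)$ is a Leray--Hopf solution with $B\in L^2_T(L^\infty)$, then $u\in L^2_T(L^\infty)$.
\end{lemm}

\begin{proof}
We have $e^{t\Delta}u_0\in L^2_T(L^\infty)$ because $L^2\subset\Bh^{-1}_{\infty,2}$. Next, $u\cdot\nabla u\in L^{4/3}_T(L^{4/3})$ and $\|e^{t\Delta}\PP f\|_\infty\le ct^{-3/4}\|f\|_{4/3}$. So $\cS(u\otimes u)\in L^2_T(L^\infty)$ by the Hardy--Littlewood--Sobolev inequality in time.

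Finally, put $n(t)=1+\|B(t)\|_\infty$ and $k(\tau)=\min\{\tau^{-1/2},\tau^{-3/2}\}$. Estimating $B\otimes B$ in $L^\infty$ and in $L^1$, we get from \eqref{oseen}
\[
\|e^{\tau\Delta}\PP\dv(B\otimes B)(t)\|_\infty\le Cn(t)^3k\big(n(t)^2\tau\big).
\]
Since $k$ is decreasing and integrable, every $\varphi\ge0$ in $L^2(0,T)$ satisfies
\[
\int_0^T\|\cS(B\otimes B)\|_\infty\,\varphi\dd t\le C\int_0^Tn\,M\varphi\dd t\le C\|n\|_{L^2(0,T)}\|\varphi\|_{L^2(0,T)},
\]
where $M$ acts in time. Thus $\cS(B\otimes B)\in L^2_T(L^\infty)$.
\end{proof}

The next two lemmas show that a singular integral of a bounded function becomes bounded after an exponentially small correction.

\begin{lemm}\label{lem:K}
Let $\cK$ be $\nabla\cQ$ or $\Pi$ on $\R^d$, or $\nabla\cS$ on $(0,\infty)\times\R^d$. For $f\in L^2\cap L^\infty$ and $K\ge1$ there is $f'\in L^2$ with
\[
\|f'\|_{L^2}\le e^{-K}\|f\|_{L^2},\qquad\|\cK(f-f')\|_{L^\infty}\le cK\|f\|_{L^\infty}.
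\]
In particular, $\|(|\cK f|-cK\|f\|_{L^\infty})_+\|_{L^2}\le ce^{-K}\|f\|_{L^2}$.
\end{lemm}

\begin{proof}
Assume $f\neq0$ and put $s_0=\|f\|_{L^2}^2/\|f\|_{L^\infty}^2$. Let $F\in L^1\cap L^2$ and $\Gamma=\cK^*F$. The decreasing rearrangement of $|\Gamma|$ satisfies $\Gamma^\star(s)\le c\|F\|_{L^1}/s$. We split $\int_0^\infty f^\star\Gamma^\star\dd s$ at $e^{-2K}s_0$ and at $s_0$, and use the Cauchy--Schwarz inequality on the first and last intervals. This gives
\[
\Big|\int f\cdot\cK^*F\Big|\le e^{-K}\|f\|_{L^2}\|\cK^*F\|_{L^2}+cK\|f\|_{L^\infty}\|F\|_{L^1}.
\]
Apply the Hahn--Banach theorem to the subspace of pairs $(\cK^*F,F)$ in $L^2\times L^1$. We obtain $f'$ and $A$ with $\|f'\|_{L^2}\le e^{-K}\|f\|_{L^2}$, $\|A\|_{L^\infty}\le cK\|f\|_{L^\infty}$ and $\int(f-f')\cdot\cK^*F=\int A\cdot F$ for all $F$. Hence $\cK(f-f')=A$.
\end{proof}

\begin{lemm}\label{lem:slice}
Let $I\subset[0,T]$ be an interval, and let $f\in L^2\cap L^\infty$ be supported in $I\times\R^d$. For $K\ge1$ there is $R\in\cE$ with
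\[
\|R\|_\cE\le ce^{-K}\|f\|_{L^2_T(L^2)},\qquad\int_0^T\|\nabla(\cS f-R)\|_\infty\dd t\le cK|I|\,\|f\|_{L^\infty}.
\]
\end{lemm}

\begin{proof}
We construct $R$ for all positive times, with $R=0$ before $I$. By translation and parabolic scaling we may take $I=[0,1]$. Let $f'$ be given by Lemma \ref{lem:K} for $\nabla\cS$. Let $\chi$ be a smooth cut-off equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and put $\chi_K(t)=\chi(e^{-2K}t)$. Set $R=\chi\,\cS f'+(1-\chi_K)\cS f$. Then
\begin{align*}
\cS f-R&=\chi\,\cS(f-f')+(\chi_K-\chi)\cS f,\\
(\partial_t-\Delta)R&=\PP\dv(\chi f')+\chi'\cS f'-\chi_K'\cS f .
\end{align*}
For $t\ge2$, \eqref{oseen} gives $\|\nabla\cS f(t)\|_\infty\le c\|f\|_{L^\infty}/t$ and $\|\cS f(t)\|_2\le ct^{-1/2}\|f\|_{L^2}$. Since $\chi_K-\chi$ is supported in $[2,3e^{2K}]$ and $\chi_K'$ in $[2e^{2K},3e^{2K}]$, both estimates follow.
\end{proof}

We shall use one change of variables, in the stationary Stokes system.

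\begin{lemm}\label{lem:stokes}
Let $f,\tilde f\in L^1\cap L^\infty$, and let $\Psi=\mathrm{id}+\zeta$, where $\zeta$ has Lipschitz constant at most $1/2$. With $G=|\tilde f|+|\nabla\cQ\tilde f|+|\Pi\tilde f|$,
\[
\big\|\nabla\big((\cQ\tilde f)\circ\Psi-\cQ f\big)\big\|_2\le c\|\tilde f\circ\Psi-f\|_2+c\big\||\nabla\zeta|\,G\circ\Psi\big\|_2 .
\]
\end{lemm}

\begin{proof}
The $L^2$ matrix field $\tilde\Sigma=\nabla\cQ\tilde f+\tilde f-(\Pi\tilde f)\mathrm{Id}$ is divergence free, and so is the analogous field built from $f$. Testing $\tilde\Sigma$ with $\varphi\circ\Psi^{-1}$ shows that $(\tilde\Sigma\circ\Psi)\operatorname{cof}\nabla\Psi$ is divergence free. Moreover $|\operatorname{cof}\nabla\Psi-\mathrm{Id}|\le c|\nabla\zeta|$ and $\operatorname{tr}\nabla\cQ\tilde f=0$. Therefore $e=(\cQ\tilde f)\circ\Psi-\cQ f$ and $\pi=(\Pi\tilde f)\circ\Psi-\Pi f$ satisfy
\[
-\Delta e+\nabla\pi=\dv(\tilde f\circ\Psi-f+F_1),\qquad\dv e=F_2,\qquad|F_1|+|F_2|\le c|\nabla\zeta|\,G\circ\Psi .
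\]
As $\nabla e$ and $\pi$ belong to $L^2$, Plancherel's theorem gives the claim.
\end{proof}

Finally, we turn to flows. If $f\in W^{1,1}_{loc}$, then at its Lebesgue points (see \cite{Haj,CD})
\begin{equation}\label{haj}
|f(x)-f(x')|\le c|x-x'|\big(M\nabla f(x)+M\nabla f(x')\big).
\end{equation}
By the theorem of DiPerna and Lions \cite{DL}, a divergence-free field $v\in L^2_T(H^1)$ has a measurable flow $Y$. For a.e.\ label $\alpha$ one has $Y(t,\alpha)=\alpha+\int_0^tv(t',Y(t',\alpha))\dd t'$, and each $Y(t,\cdot)$ preserves Lebesgue measure and is invertible up to null sets.

\begin{lemm}\label{lem:flow}
Let $(v,H)$ be a Leray--Hopf solution, and let $Y$ be the flow of $v$. Then $h=H\circ Y$ has a version which, for a.e.\ $\alpha$, is absolutely continuous in $t$ and satisfies $\partial_th=(\nabla v\circ Y)h$ and $h(0)=B_0$.
\end{lemm}

\begin{proof}
We have $\partial_tH+\dv(H\otimes v)=(\nabla v)H\in L^1_T(L^1)$. Let $H_n$ be standard spatial mollifications of $H$. Since $H\in L^\infty_T(L^2)$ and $\nabla v\in L^2_T(L^2)$, the commutator lemma of \cite{DL} gives $\partial_tH_n+v\cdot\nabla H_n\to(\nabla v)H$ in $L^1_T(L^1)$. Compose with $Y$, integrate in time, and let $n\to\infty$.
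\end{proof}

\section{Uniqueness among Leray--Hopf solutions}

Let $(u,B)$ be as in Theorem \ref{th1}, and let $(v,H)$ be a Leray--Hopf solution with the same data. Let $X$ and $Y$ be the flows of $u$ and $v$. We set
\begin{gather*}
b=B\circ X,\qquad h=H\circ Y,\qquad\beta=h-b,\qquad Z=Y-X,\qquad w=v-u,\\
\sigma=B\otimes B,\qquad\tilde\sigma=(b\otimes b)\circ Y^{-1},\qquad\eta=\cS(\tilde\sigma-\sigma).
\end{gather*}
Thus $\tilde\sigma$ is the stress of the first solution, carried by the flow of the second. It has the same Lebesgue norms as $\sigma$. Put
\[
\omega(t)=1+\|u(t)\|_\infty^2+\|B(t)\|_\infty^2,\qquad\delta=\delta(T)=\int_0^T\omega\dd t .
\]
By \eqref{serrin} and Lemma \ref{lem:2d}, $\delta$ is finite. Hence $\sigma$ and $u\otimes u$ lie in $L^2_T(L^2)$, so that $u\in\cE$, and $\partial_tb\in L^1_T(L^2)$. Testing the equations of $u$ and $b$ with $u$ and $b$, we see that $(u,B)$ satisfies \eqref{EI} with equality.

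The proof has six steps. Steps 1--5 give uniqueness for a short time. In these steps we assume $\delta\le1$, and hence $T\le1$.

\bigskip
\noindent\textbf{Step 1: Lipschitz approximations.} We claim that for every $K\ge1$ there are decompositions $u=a+R$ and $u+\eta=\tilde a+\tilde R$ with
\begin{equation}\label{dec}
\|R\|_\cE+\|\tilde R\|_\cE\le Ce^{-K},\qquad\int_0^T\big(\|\nabla a\|_\infty+\|\nabla\tilde a\|_\infty\big)\dd t\le c\sqrt\delta\,K+C,
\end{equation}
where $C$ does not depend on $T$. It suffices to decompose in this way each of $e^{t\Delta}u_0$, $\cS(u\otimes u)$, $\cS\sigma$ and $\cS\tilde\sigma$.

\smallskip
\emph{The linear term.} Given $t\le T$, choose $t'<t/2$ with $\omega(t')\le2\delta/t$. Then
\[
e^{t\Delta}u_0=e^{(t-t')\Delta}u(t')-\int_0^{t'}e^{(t-s)\Delta}\PP\dv(\sigma-u\otimes u)\dd s,
\]
and \eqref{oseen} yields
\begin{equation}\label{lin}
\|\nabla^ne^{t\Delta}u_0\|_\infty\le c\sqrt\delta\,t^{-(n+1)/2},\qquad n=0,1,2,\quad0<t\le T .
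\end{equation}
Write $u_0=u^\flat+u^\sharp$ with $u^\flat\in\Bs^{-1}_{\infty,1}$ and $u^\sharp\in L^m$. Put $\nu=e^{2K/(m-2)}$, $\tau=\nu^{-2}$ and $f=u^\sharp\mathbf 1_{|u^\sharp|>\nu}$. Then $R_0=(1-e^{\tau\Delta})\PP f$ satisfies $\|R_0\|_2\le Ce^{-K}$, and
\[
u_0-R_0=e^{\tau\Delta}u_0+(1-e^{\tau\Delta})\PP\big(u^\flat+u^\sharp\mathbf 1_{|u^\sharp|\le\nu}\big).
\]
We use \eqref{lin} and the monotonicity of $\|\nabla e^{t\Delta}u_0\|_\infty$ for the first term, and \eqref{oseen} for the second:
\begin{align*}
\int_0^T\|\nabla e^{t\Delta}(u_0-R_0)\|_\infty\dd t
&\le c\sqrt\delta\Big(1+\log\frac1\tau\Big)+c\sum_{j\in\mathbb Z}2^{-j}\min\{1,4^j\tau\}\big(\|\dot\Delta_ju^\flat\|_\infty+\nu\big)\\
&\le c\sqrt\delta\,K+C .
\end{align*}
The remainder is $e^{t\Delta}R_0$.

\smallskip
\emph{The convection term.} Let $f=u\otimes u$ and $\tau_\pm(t)=e^{\pm2K}/\omega(t)$. Split
\[
f=(1-e^{\tau_-\Delta})f+e^{\tau_+\Delta}f+f^\circ,\qquad f^\circ=-\int_{\tau_-}^{\tau_+}\Delta e^{\tau\Delta}f\dd\tau .
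\]
The first two pieces give a remainder of norm $Ce^{-K}$ in $\cE$, because
\[
\|(1-e^{\tau_-\Delta})f\|_2\le ce^{-K}\|\nabla u\|_2,\qquad\|\PP\dv e^{\tau_+\Delta}f\|_2\le ce^{-K}\omega\|u\|_2 .
\]
For the third, \eqref{oseen} gives
\[
\int_0^T\|\nabla\cS f^\circ\|_\infty\dd t\le c\int_0^T\omega(t)\int_{\tau_-(t)}^{\tau_+(t)}\int_0^\infty\frac{\mathrm ds\dd\tau}{(s+\tau)^2}\dd t\le cK\delta .
\]

\emph{The magnetic terms.} Let $\Phi$ be $X$ or $Y$; we treat $\cS((b\otimes b)\circ\Phi^{-1})$. Let $J=\lceil e^K\rceil$, and divide $[0,T]$ into intervals $I_1,\dots,I_J$ with $\int_{I_n}\omega=\delta/J$. Choose $t_n\in I_n$ with $|I_n|\,\omega(t_n)\le\delta/J$, and put $b_n=b(t_n)$. By Lemma \ref{lem:flow}, for $t\in I_n$,
\[
\|b(t)-b_n\|_2\le\int_{I_n}\omega^{1/2}\|\nabla u\|_2\dd t'\le J^{-1/2}\|\nabla u\|_{L^2(I_n;L^2)} .
\]
It follows that
\[
\sum_n\int_{I_n}\|b\otimes b-b_n\otimes b_n\|_2^2\dd t\le4J^{-2}\|\nabla u\|^2_{L^2_T(L^2)}\le Ce^{-2K}.
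\]
By \eqref{energy}, we may therefore replace the stress by $\sum_nf_n$, where $f_n=\mathbf 1_{I_n}(b_n\otimes b_n)\circ\Phi^{-1}$. We have $|I_n|\,\|f_n\|_{L^\infty}\le\delta/J$ and $\|f_n\|_{L^2_T(L^2)}\le C$. Apply Lemma \ref{lem:slice} to each $f_n$, with $2K$ in place of $K$. The remainders add up to at most $CJe^{-2K}\le Ce^{-K}$, and the Lipschitz bounds to at most $cK\delta$. This proves \eqref{dec}.

\bigskip
\noindent\textbf{Step 2: Regularity of $(u,B)$.} Fix $q=8d$, and define $r$ by $\frac1r=\frac12-\frac1q$. We fix $T_1>0$ with $\delta(T_1)\le\delta_1$, where $\delta_1$ is a small number depending only on $d$ and $m$.

Let $T\le T_1$ and $A(t)=\int_0^t\|\nabla a\|_\infty\dd t'$. If $\delta_1$ is small, \eqref{dec} gives $A(T)\le K/(8q)+C$. We have $|\partial_tb|\le\|\nabla a\|_\infty|b|+|\nabla R\circ X||b|$. By Gronwall's lemma, forwards or backwards in time, all $t,t'\in[0,T]$ satisfy
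\begin{equation}\label{bpt}
|b(t)|\le e^{|A(t)-A(t')|}|b(t')|+\rho,\qquad\rho:=e^{A(T)}\int_0^T|\nabla R\circ X||b|\dd t,\qquad\|\rho\|_2\le Ce^{-K/2}.
\end{equation}
In the rest of this step we take $T=T_1$. Fix $t'$ with $\omega(t')<\infty$. By \eqref{bpt}, the set $\{|b(t)|>Ce^{K/(8q)}\}$ has measure at most $Ce^{-K}$, for all $t$ and all $K\ge1$. Hence $B\in L^\infty_T(L^2\cap L^{4q})$, that is,
\begin{equation}\label{sig}
\|\sigma(t)\|_k=\|\tilde\sigma(t)\|_k\le C,\qquad1\le k\le2q .
\end{equation}
Put $u_1=\cS\sigma$ and $\bar u=u-u_1=e^{t\Delta}u_0-\cS(u\otimes u)$. By \eqref{sig}, \eqref{oseen} and maximal regularity,
\begin{equation}\label{u1}
\|u_1\|_\infty+\|u_1\|_{\cC^{1/2}}+\|\eta\|_\infty\le C,\qquad\|u_1(t)\|_q\le C\sqrt t,\qquad\nabla u_1\in L^2_T(L^q\cap L^{2q}).
\end{equation}

We next show that
\begin{equation}\label{kato}
\|u(t)\|_\infty\le Ct^{-1/2},\qquad\|\nabla\bar u(t)\|_\infty\le Ct^{-1},\qquad0<t\le T_1 .
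\end{equation}
Let $\tau=\min\{t/2,\tau_0\}$, and choose $t'\in(t-\tau,t)$ with $\omega(t')\le\delta/\tau$. Consider the velocity equation on $[t',t]$, with datum $u(t')$ and with $\sigma$ regarded as given. If $\delta_1$ and $\tau_0$ are small, then so is $\sqrt\tau(\sqrt{\delta/\tau}+C)$. By \eqref{oseen} and \eqref{sig}, the Picard iteration then converges in $L^\infty(t',t;L^2\cap L^\infty)$ to a solution $u'$ bounded by $2(\sqrt{\delta/\tau}+C)$. By \eqref{energy}, $\|u-u'\|_2^2$ is at most the time integral of $c(\|u\|_\infty^2+\|u'\|_\infty^2)\|u-u'\|_2^2$. So $u=u'$, and the first bound follows.

Lemma \ref{lem:smooth} with $s=0$ and \eqref{lin} now give $\|\bar u\|_{\cC^1}\le Ct^{-1}$. By interpolation and \eqref{u1}, $\|u\|_{\cC^{1/2}}\le Ct^{-3/4}$, whence $\|u\otimes u\|_{\cC^{1/2}}\le Ct^{-5/4}$. Lemma \ref{lem:smooth} with $s=1/2$ gives $\|\bar u\|_{\cC^{3/2}}\le Ct^{-5/4}$, and the second bound follows by interpolation.

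Finally, we show that $u$ is smoother once its stationary Stokes part is removed. Write $u-\cQ\sigma=U=U_1+U_2$, where
\[
U_1=e^{t\Delta}u_0-\cS(\bar u\otimes\bar u),\qquad U_2=u_1-\cQ\sigma-\cS(u\otimes u-\bar u\otimes\bar u).
\]
We claim that
\begin{equation}\label{U}
\|\nabla^2U_1(t)\|_\infty\le Ct^{-3/2},\qquad t^{3/4}\nabla^2U_2\in L^2_T(L^q).
\end{equation}
Since $\|\bar u\otimes\bar u\|_{\cC^{3/2}}\le Ct^{-7/4}$, the first assertion follows from \eqref{lin}, Lemma \ref{lem:smooth} with $s=0$ and $s=3/2$, and interpolation. For the second, note that
\[
(\partial_t-\Delta)U_2=-\cQ\partial_t\sigma-\PP(u\cdot\nabla u_1+u_1\cdot\nabla\bar u),
\]
and that $\partial_t\sigma=-\sum_j\partial_j(u_j\sigma)+(\nabla u)\sigma+\sigma(\nabla u)^{\top}$ by Lemma \ref{lem:flow}. The operators $\cQ\partial_j$ are bounded on $L^q$, and $\cQ$ maps $L^{qd/(q+d)}$ to $L^q$. So \eqref{sig}--\eqref{kato} give
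\[
\|U_2\|_q\le C,\qquad\|(\partial_t-\Delta)U_2\|_q\le C\big(t^{-1}+t^{-1/2}\|\nabla u_1\|_q\big).
\]
Thus $t^{3/4}U_2$ solves the heat equation with zero datum and a source in $L^2_T(L^q)$. Maximal regularity completes the proof of \eqref{U}.

\bigskip
\noindent\textbf{Step 3: Estimates of the displacement.} From now on $T\le T_1$, and the constants $C$ do not depend on $T$. We use the decompositions \eqref{dec} on $[0,T]$, with $K$ so large that $e^{A(T)}T^{-1/2}\le e^K$. Put $\varepsilon=e^{-K/2}$.

Since $\|B(t)\|_\infty$ may be unbounded and may oscillate, we replace it by
\[
\mu(t)=\min\Big\{e^K,\ \inf_{t'\le t}e^{A(t)-A(t')}\omega(t')^{1/2}\Big\}.
\]
Note that $\omega\le1/T$ at some time in $(0,T)$. Hence the definition and \eqref{bpt} give
\begin{equation}\label{mu}
1\le\mu\le\omega^{1/2},\qquad\mu e^{-A}\text{ is nonincreasing},\qquad\|(|b(t)|-\mu(t))_+\|_2\le C\varepsilon .
\end{equation}
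Splitting at $t=e^{-2K}$, we find $\int_0^T\mu\,t^{-1/2}\dd t\le2+\sqrt{2\delta K}$. Therefore the function
\[
\Lambda=\|\nabla a\|_\infty+\|\nabla\tilde a\|_\infty+K\omega+\mu\,t^{-1/2}+\|\nabla u_1\|_{2q}+t^{3/2}\|\nabla^2U_2\|_q^2
\]
satisfies $\Lambda\ge t^{-1/2}\ge1$ and
\begin{equation}\label{Lam}
\int_0^T\Lambda\dd t\le C\sqrt\delta\,K+C .
\end{equation}

Set
\[
\theta=\cQ(\tilde\sigma-\sigma),\qquad\psi=\eta-\theta,\qquad z=v-\tilde a,\qquad\hat z=z+\psi-\tilde R,
\]
so that $w=\hat z+\theta$. For $\varphi\in C_c^\infty$, let $\mathcal T\varphi=\nabla(-\Delta)^{-1}\PP\varphi$. Then
\begin{equation}\label{theta}
\langle\theta,\varphi\rangle=-\int(b\otimes b):\big(\mathcal T\varphi\circ Y-\mathcal T\varphi\circ X\big)\dd\alpha .
\end{equation}
Since $\nabla\mathcal T$ and $M$ are bounded on $L^k$ for $1<k<\infty$, \eqref{haj} and duality give
\begin{equation}\label{theta2}
\|\theta\|_k\le c\omega\|Z\|_k\quad(k=2,r),\qquad\|\theta\|_2\le c\|\sigma\|_q\|Z\|_r .
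\end{equation}
As $H^1\subset L^r$, we have $Z\in L^\infty_T(L^r)$. So $\theta\in L^\infty_T(L^2)$, while $\nabla\theta\in L^2_T(L^2)$ by \eqref{sig}. Thus the quantity to be estimated,
\[
y(t)=\|z(t)\|_2^2+\|\beta(t)\|_2^2+\|\psi(t)\|_2^2+\int_0^t\big(\|\nabla z\|_2^2+\|\nabla\psi\|_2^2\big)\dd t',
\]
is bounded. For a large parameter $\lambda$, put
\begin{gather*}
E(t)=\exp\Big(\lambda\int_0^t\Lambda\Big),\qquad\mathcal Y=\sup_{t\le T}\frac{y(t)^{1/2}}{E(t)},\qquad\Theta(t)=(\mathcal Y+\varepsilon)E(t),\\
\cD=\|\nabla z\|_2^2+\|\nabla\psi\|_2^2+\|\nabla R\|_2^2+\|\nabla\tilde R\|_2^2+\varepsilon^2 .
\end{gather*}
The $L^2$ norms of $z,\beta,\psi,R,\tilde R,\hat z$ are at most $C\Theta$, and $\int_0^t\cD\le C\Theta(t)^2$.

Let $e(t,t')=\exp(C_1\int_{t'}^t\Lambda)$ be a Gronwall factor, and suppose that $\lambda\ge2C_1+1$. Then
\begin{equation}\label{gron}
e(t,t')\Theta(t')\le\Theta(t),\qquad\int_0^te(t,t')\Lambda\Theta\dd t'\le\Theta(t),\qquad\int_0^te(t,t')^2\cD\dd t'\le C\Theta(t)^2,
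\end{equation}
the last inequality by an integration by parts. Only finitely many constants $C_1$ occur below, none depends on $\lambda$, and we take $\lambda$ large enough for all of them. By the Cauchy--Schwarz inequality, we also have
\begin{equation}\label{J}
\mathcal J(t):=\int_0^t\big(\Lambda\Theta^2+\Lambda^{1/2}\Theta\,\cD^{1/2}\big)\dd t'\le C\lambda^{-1/2}\Theta(t)^2 .
\end{equation}

Now $\partial_tZ=w\circ Y+u\circ Y-u\circ X$ and $u=a+R$. By \eqref{theta2},
\[
\|\partial_tZ\|_k\le\|\hat z\|_k+2\|R\|_k+C\Lambda\|Z\|_k,\qquad k=2,r .
\]
For $t\le1$, the Gagliardo--Nirenberg inequality gives $\|f\|_r\le c(t^{-1/4}\|f\|_2+t^{1/4}\|\nabla f\|_2)$. Hence Gronwall's lemma and \eqref{gron} yield
\begin{equation}\label{Z}
\|Z\|_2\le Ct\,\Theta,\qquad\|Z\|_r\le Ct^{3/4}\Theta,\qquad\|\partial_tZ\|_r\le C(\Lambda\Theta+\cD^{1/2}).
\end{equation}
In view of \eqref{theta2}, it follows that
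\begin{equation}\label{w}
\|w\|_2+\|\eta\|_2\le C\Theta .
\end{equation}

The field $\psi$ solves $\partial_t\psi-\Delta\psi=-\partial_t\theta$ with $\psi(0)=0$. We differentiate \eqref{theta}, using $\partial_tY=u\circ X+\partial_tZ$:
\begin{align*}
-\langle\partial_t\theta,\varphi\rangle={}&\int\partial_t(b\otimes b):(\mathcal T\varphi\circ Y-\mathcal T\varphi\circ X)+\int(b\otimes b):\big(\partial_tZ\cdot(\nabla\mathcal T\varphi\circ Y)\big)\\
&+\int(b\otimes b):\big((u\circ X)\cdot(\nabla\mathcal T\varphi\circ Y-\nabla\mathcal T\varphi\circ X)\big).
\end{align*}
By \eqref{sig} and \eqref{kato}, $\|\partial_t(b\otimes b)\|_q\le C(t^{-1}+\|\nabla u_1\|_{2q})$. So \eqref{haj} and \eqref{Z} give
\begin{align*}
|\langle\partial_t\theta,\varphi\rangle|&\le C\big((t^{-1}+\|\nabla u_1\|_{2q})\|Z\|_r+\|\partial_tZ\|_r\big)\|\varphi\|_2+Ct^{-1/2}\|Z\|_r\|\nabla\varphi\|_2\\
&\le C(\Lambda\Theta+\cD^{1/2})\|\varphi\|_2+C\Theta\|\nabla\varphi\|_2 .
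\end{align*}
The energy identity for $\psi$ therefore gives
\begin{equation}\label{psi}
\|\psi(t)\|_2^2+\int_0^t\|\nabla\psi\|_2^2\dd t'\le C\mathcal J(t).
\end{equation}

\medskip
\noindent\textbf{Step 4: Comparison of the velocity gradients.} The aim of this step is the estimate
\begin{equation}\label{key}
\mu\,\|\nabla\tilde a\circ Y-\nabla u\circ X\|_2\le C\big(\Lambda\Theta+\Lambda^{1/2}\cD^{1/2}\big).
\end{equation}

\emph{A substitute for $\nabla Z$.} For labels $\alpha\ne\alpha'$, write $[f]=f(\alpha)-f(\alpha')$. Put $F=c(M\nabla u\circ X+M\nabla v\circ Y)$, which belongs to $L^2_T(L^2)$. We discard a null set of labels. Then $F(\cdot,\alpha)\in L^1(0,T)$, and \eqref{haj} can be used along every remaining trajectory at a.e.\ time. In particular $|\partial_t[X]|\le(F(\alpha)+F(\alpha'))|[X]|$, so $[X]$ never vanishes. The function
\[
\ell(t,\alpha,\alpha')=\min\big\{1,\,|[Z]|/|[X]|\big\}
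\]
is absolutely continuous in $t$ and vanishes at $t=0$. Where $\ell=1$ we have $\partial_t\ell=0$ a.e. Where $\ell<1$ we have $|[Y]|\le2|[X]|$, and thus
\begin{equation}\label{ell}
\partial_t\ell\le\frac{|[\partial_tZ]|}{|[X]|}+\ell\,\frac{|[u\circ X]|}{|[X]|}\le F(\alpha)+F(\alpha').
\end{equation}
Define
\[
g(t,\alpha)=\sup_{s>0}\ \text{average of $\ell(t,\alpha,\cdot)$ over }\{\alpha':|X(t,\alpha')-X(t,\alpha)|<s\}.
\]
Since $X(t,\cdot)$ preserves measure, the maximal theorem shows that
\begin{equation}\label{g1}
\ell\le\Gamma(\alpha)+\Gamma(\alpha')\ \text{ for a.e.\ pair}\quad\Longrightarrow\quad\|g\|_2\le c\|\Gamma\|_2 .
\end{equation}
In particular $g\in L^\infty_T(L^2)$, by \eqref{ell}. Conversely,
\begin{equation}\label{g2}
\ell(t,\alpha,\alpha')\le2^d\big(g(t,\alpha)+g(t,\alpha')\big).
\end{equation}
To see this, average $\ell(\alpha,\cdot)+\ell(\alpha',\cdot)$ over the labels that $X$ sends into the ball with diameter $[X(\alpha),X(\alpha')]$. The average is at most the right side of \eqref{g2}, so the same bound holds at one such label $\alpha''$. If this bound is less than $1$, then \eqref{g2} follows from the triangle inequality through $Z(\alpha'')$. Otherwise \eqref{g2} is trivial.

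\smallskip
\emph{A Lipschitz extension of the relative flow.} Fix $t$, and let $\cG=\{\alpha:g\le2^{-d-2}/d\}$. The complement of $\cG$ has measure at most $c\|g\|_2^2$. By \eqref{g2}, $|[Z]|\le|[X]|/(2d)$ on $\cG$. Define
\[
\zeta_i(x)=\operatorname*{ess\,inf}_{\alpha\in\cG}\Big(Z_i(\alpha)+\frac{|x-X(\alpha)|}{2d}\Big),\qquad\Psi=\mathrm{id}+\zeta .
\]
Then $\zeta$ is measurable in $(t,x)$ and has Lipschitz constant at most $1/2$ in $x$. Moreover $\Psi\circ X=Y$ a.e.\ on $\cG$, and hence $\tilde\sigma\circ\Psi=\sigma$ a.e.\ on $X(\cG)$. Apply \eqref{g2} at the density points of $X(\cG)$ where $\zeta$ is differentiable and $g\circ X^{-1}$ is approximately continuous. This gives $|\nabla\zeta\circ X|\le cg$ a.e.\ on $\cG$. Consequently
\begin{equation}\label{zeta}
|\nabla\zeta\circ X|+\mathbf 1_{\R^d\setminus\cG}\le c\min\{1,g\}\quad\text{a.e.}
\end{equation}

Call a function $f$ \emph{tame} if $\|(|f|-C\Lambda)_+\|_2\le C\cD^{1/2}$. Tameness is preserved by sums, by $M$, and by composition with $X$, $X^{-1}$, $Y$ and $\Psi$. A tame function satisfies
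\begin{equation}\label{tame}
\|f\min\{1,g\}\|_2\le C(\Lambda\|g\|_2+\cD^{1/2}).
\end{equation}
The gradients of $u=a+R$ and $v=\tilde a+z$ are tame, and therefore so is $F$. By Lemma \ref{lem:K} and \eqref{sig}, so are $\tilde\sigma$, $\nabla\cQ\sigma$, $\nabla\cQ\tilde\sigma$ and $\Pi\tilde\sigma$. Hence the gradients of $U=u-\cQ\sigma$ and of
\[
\hat u:=u+\theta=U+\cQ\tilde\sigma
\]
are tame as well. Put
\[
\mathcal R=t^{-3/2}\|Z\|_2+\|\nabla^2U_2\|_q\|Z\|_r,\qquad\mathcal N=\Lambda\|g\|_2+\cD^{1/2}+\mathcal R .
\]
By \eqref{Z} and the definition of $\Lambda$, we have $\mu\mathcal R\le C\Lambda\Theta$.

Since $\|\tilde\sigma\circ\Psi-\sigma\|_2\le c\omega\|g\|_2$, Lemma \ref{lem:stokes}, \eqref{zeta} and \eqref{tame} give
\[
\|\nabla((\cQ\tilde\sigma)\circ\Psi-\cQ\sigma)\|_2\le C\mathcal N .
\]
Next,
\[
\nabla(U\circ\Psi-U)=(\nabla U\circ\Psi-\nabla U)+(\nabla U\circ\Psi)\nabla\zeta .
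\]
On $X(\cG)$, the first term has $L^2$ norm at most $\|\nabla U\circ Y-\nabla U\circ X\|_2\le C\mathcal R$, by \eqref{U} and \eqref{haj}. Its restriction to the complement of $X(\cG)$, and the second term, are controlled by \eqref{zeta} and \eqref{tame}. Adding up, we obtain
\begin{equation}\label{hat}
\|\nabla(\hat u\circ\Psi-u)\|_2\le C\mathcal N .
\end{equation}
On $\cG$ we have
\[
\nabla\hat u\circ Y-\nabla u\circ X=\big(\nabla(\hat u\circ\Psi-u)-(\nabla\hat u\circ\Psi)\nabla\zeta\big)\circ X,
\]
and off $\cG$ we use \eqref{tame} once more. Since $\tilde a=\hat u+\psi-\tilde R$, we conclude that
\begin{equation}\label{comm}
\|\nabla\tilde a\circ Y-\nabla u\circ X\|_2\le C\mathcal N .
\end{equation}

\emph{The growth of $g$.} Write $F\le C\Lambda+F_2$ with $\|F_2\|_2\le C\cD^{1/2}$, and set
\[
\gamma=C\Lambda g+F_2+c\,M\nabla\hat z\circ Y+c\,M\nabla(\hat u\circ\Psi-u)\circ X .
\]
By \eqref{hat}, $\|\gamma\|_2\le C\mathcal N$. We claim that $\partial_t\ell\le\gamma(\alpha)+\gamma(\alpha')$ a.e. If one of the two labels is outside $\cG$, then $1\le c(g(\alpha)+g(\alpha'))$, and the last bound in \eqref{ell} suffices. If both are in $\cG$, we use the first bound in \eqref{ell}. Since $v=\hat z+\hat u$, at both labels we have
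\[
\partial_tZ=\hat z\circ Y+(\hat u\circ\Psi-u)\circ X,
\]
and we apply \eqref{haj} to each term. The second term in \eqref{ell} is at most $C\Lambda\ell+F_2(\alpha)+F_2(\alpha')$, and \eqref{g2} completes the proof of the claim.

Integrating in time and using \eqref{g1}, we get $\|g(t)\|_2\le C\int_0^t\mathcal N\dd t'$. By Gronwall's lemma and \eqref{mu}, with a suitable $C_1$,
\[
\mu(t)\|g(t)\|_2\le C\int_0^te(t,t')\,\mu(t')\big(\cD^{1/2}+\mathcal R\big)\dd t'\le C\Theta(t).
\]
The last inequality follows from \eqref{gron}, since $\int_0^T\mu^2\le1$ and $\mu\mathcal R\le C\Lambda\Theta$. As $\mu\le\Lambda^{1/2}$, we deduce that $\mu\mathcal N\le C(\Lambda\Theta+\Lambda^{1/2}\cD^{1/2})$. Now \eqref{key} follows from \eqref{comm}.

\bigskip
\noindent\textbf{Step 5: The relative energy.} Choose $f_1,f_2$ with $(\partial_t-\Delta)\tilde R=f_1+\PP\dv f_2$ and $\|f_1\|_{L^1_T(L^2)}+\|f_2\|_{L^2_T(L^2)}\le C\varepsilon$. Then
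\[
\partial_t\tilde a-\Delta\tilde a=\mathcal F:=\PP\dv(\tilde\sigma-u\otimes u-f_2)-f_1 .
\]
Put $L=\nabla u\circ X$, $N=\nabla v\circ Y$ and $\tilde N=\nabla\tilde a\circ Y$. We have the three identities
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\tfrac12\|\tilde a\|_2^2&=-\|\nabla\tilde a\|_2^2+\langle\mathcal F,\tilde a\rangle,\\
-\tfrac{\mathrm d}{\mathrm dt}\langle v,\tilde a\rangle&=2\langle\nabla v,\nabla\tilde a\rangle+\langle H\otimes H-v\otimes v,\nabla\tilde a\rangle-\langle\mathcal F,v\rangle,\\
\tfrac{\mathrm d}{\mathrm dt}\big(\tfrac12\|b\|_2^2-\langle h,b\rangle\big)&=-\langle\beta,Lb\rangle-\langle b,Nh\rangle .
\end{align*}
The second is obtained by mollifying $v$ in space. The passage to the limit is justified because $\tilde a\in\cE$, $\nabla\tilde a\in L^1_T(L^\infty)$ and $H\otimes H-v\otimes v\in L^\infty_T(L^1)$. The third follows from Lemma \ref{lem:flow}, all terms being integrable since $b\in L^2_T(L^\infty)$.

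We integrate these identities and add one half of the energy inequality for $(v,H)$. The value $z(0)=\tilde R(0)$ and the terms with $f_1,f_2$ contribute at most $C\varepsilon\Theta(t)$. Thus
\begin{equation}\label{rel}
\tfrac12\|z(t)\|_2^2+\tfrac12\|\beta(t)\|_2^2+\int_0^t\|\nabla z\|_2^2\dd t'\le C\varepsilon\Theta(t)+\int_0^t(\mathcal I_1+\mathcal I_2)\dd t',
\end{equation}
where
\begin{align*}
\mathcal I_1&=\langle h,\tilde Nh\rangle+\langle b,(N-\tilde N)b\rangle-\langle\beta,Lb\rangle-\langle b,Nh\rangle\\
&=\langle\beta,\tilde N\beta\rangle+\langle\beta,(\tilde N-L)b\rangle-\langle b,(\nabla z\circ Y)\beta\rangle,\\
\mathcal I_2&=-\langle v\otimes v,\nabla\tilde a\rangle-\langle u\otimes u,\nabla z\rangle .
\end{align*}
Since $|\tilde N-L|\le\Lambda+|\nabla R\circ X|$, we infer from \eqref{mu} and \eqref{key} that
\[
\|(\tilde N-L)b\|_2\le\mu\|\tilde N-L\|_2+C\Lambda\varepsilon+\omega^{1/2}\|\nabla R\|_2\le C(\Lambda\Theta+\Lambda^{1/2}\cD^{1/2}).
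\]
The other two terms of $\mathcal I_1$ are at most $\Lambda\|\beta\|_2^2$ and $\omega^{1/2}\|\nabla z\|_2\|\beta\|_2$. Hence $\int_0^t|\mathcal I_1|\le C\mathcal J(t)$.

For $\mathcal I_2$, expand $v=u+w$, and write $\nabla\tilde a=\nabla v-\nabla z$ in the terms that contain a factor $u$. Using $\langle v,u\cdot\nabla v\rangle=\langle u,w\cdot\nabla u\rangle=0$, we find
\[
\mathcal I_2=-\langle w\otimes w,\nabla\tilde a\rangle+\langle u\otimes w+w\otimes u,\nabla z\rangle-\langle u,w\cdot\nabla w\rangle .
\]
As $w=z-\tilde R+\eta$, an integration by parts gives
\[
\langle u,w\cdot\nabla w\rangle=\langle u,w\cdot\nabla(z-\tilde R)\rangle-\langle\eta,w\cdot\nabla a\rangle-\langle\eta,w\cdot\nabla R\rangle .
\]
These computations are legitimate in every dimension, because $u,\eta\in H^1\cap L^\infty$ for a.e.\ $t$. By \eqref{w} and the bound $\|\eta\|_\infty\le C$, we get $\int_0^t|\mathcal I_2|\le C\mathcal J(t)$.

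Combining \eqref{rel}, \eqref{psi} and \eqref{J}, we arrive at $y\le C\varepsilon\Theta+C\lambda^{-1/2}\Theta^2$. Dividing by $E^2$ gives
\[
\mathcal Y^2\le C\varepsilon(\mathcal Y+\varepsilon)+C\lambda^{-1/2}(\mathcal Y+\varepsilon)^2 .
\]
We now fix $\lambda$ so large that this implies $\mathcal Y\le C\varepsilon$. This choice does not depend on $K$ or $T$. By \eqref{Lam}, we can then fix $T\le T_1$ so small that $E(T)\le C'e^{K/4}$, with $C'$ independent of $K$. By \eqref{Z} and \eqref{w},
\[
\|w(t)\|_2+\|\beta(t)\|_2+\|Z(t)\|_2\le C\Theta(T)\le CC'e^{-K/4},\qquad t\le T .
\]
The left side does not depend on $K$. Letting $K\to\infty$, we obtain $v=u$, $Y=X$ and $h=b$. Hence also $H=B$ on $[0,T]$.

\bigskip
\noindent\textbf{Step 6: End of the proofs.} Return to the interval $[0,T]$ of Theorem \ref{th1}. Let $T^*$ be the supremum of the times up to which the two solutions agree. Then $T^*>0$ by Step 5, and the solutions agree at $T^*$ by weak continuity. Suppose that $T^*<T$.

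Since $(u,B)$ satisfies the energy equality, it is a Leray--Hopf solution starting from any time. Choose $t'<T^*$ with $\omega(t')<\infty$ and $\int_{t'}^{T^*}\omega\le\delta_1$. Then $u(t')\in L^m$, so Step 2 applies on $[t',T^*]$, and \eqref{kato} shows that $u(T^*)\in L^2\cap L^\infty\subset L^m$. The pair $(v,H)$ satisfies the energy equality at $T^*$, so it too is a Leray--Hopf solution starting from $T^*$. Steps 1--5, applied from $T^*$, contradict the definition of $T^*$. This proves Theorem \ref{th1}.

\smallskip
We turn to Theorem \ref{th2}. Bernstein's inequality gives $u_0\in\Bs^{-1}_{\infty,1}$. By interpolation, a solution in $E^p_T$ has $u\in L^2_T(\Bh^{d/p}_{p,1})$. So it satisfies \eqref{serrin}, and (b) follows from Theorem \ref{th1}.

For (a), we use \cite[Theorem 1.1]{YLY}: if $1\le p<\infty$, divergence-free data in $\Bh^{d/p-1}_{p,1}\times\Bh^{d/p}_{p,1}$ give rise to a solution $(u,B)\in E^p_T$ for some $T>0$. Since $\nabla u\in L^1_T(L^\infty)$ and $B_0\in L^2$, the method of characteristics gives $B\in L^\infty_T(L^2)$, and so $B\otimes B\in L^2_T(L^2)$. We have
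\[
u+\cS(u\otimes u)=e^{t\Delta}u_0+\cS(B\otimes B),
\]
and the right side lies in both $L^2_T(\Bh^{d/p}_{p,1})$ and $L^\infty_T(L^2)$. On each of these spaces, the linear map $f\mapsto\cS(f\otimes u)$ has norm at most $c\|u\|_{L^2_T(\Bh^{d/p}_{p,1})}$. This follows from \eqref{oseen} and the algebra property for the first space, and from \eqref{energy} for the second. Reduce $T$ so that this norm is at most $1/2$. The Neumann series for $u$ then converges in both spaces, and thus $u\in L^\infty_T(L^2)$. As at the beginning of this section, it follows that $u\in\cE$ and that \eqref{EI} holds with equality. Hence $(u,B)$ is a Leray--Hopf solution, and Theorem \ref{th2} is proved. \qed

\end{document}
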